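\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[CscK metrics on smooth minimal models]{A short proof of the existence of cscK metrics on smooth minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the canonical bundle of a compact K\"ahler manifold $X$ is nef, then
$-c_1(X)+\epsilon[\omega]$ contains a unique constant scalar curvature K\"ahler (cscK)
metric for every K\"ahler class $[\omega]$ and all small $\epsilon>0$. We give a short
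proof of this theorem of Sj\"ostr\"om Dyrefelt and Song in which the J-equation is never
solved. The binomial theorem provides a metric that satisfies this equation up to a small
error in $L^1$, and we show that the entropy part of the K-energy absorbs such an error.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\geq 2$,
and $K:=-c_1(X)$. When $K$ is a K\"ahler class it contains a K\"ahler-Einstein metric, by
Aubin \cite{Aubin} and Yau \cite{Yau}. Jian-Shi-Song \cite{JSS} found cscK metrics in
classes near $K$ when the canonical bundle is semi-ample, and predicted that nefness would
suffice. The resulting statement is due to Sj\"ostr\"om Dyrefelt \cite{SD} and Song
\cite{Song}:

\begin{thm}\label{main}
Assume that $K$ is nef, and let $\omega$ be a K\"ahler form on $X$. There is
$\epsilon_0>0$ such that, for every $0<\epsilon<\epsilon_0$, the class
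$K+\epsilon[\omega]$ contains exactly one cscK metric.
\end{thm}

\noindent The aim of this note is a simpler proof. Like the earlier ones, it shows that
the K-energy is coercive in these classes and then applies the existence theorem of
Chen-Cheng \cite{CCII}. The uniqueness step also recovers a consequence noted in \cite{SD}:

\begin{cor}\label{aut}
If $K$ is nef, then $\Aut_0(X)$ is a compact complex torus, possibly a point.
\end{cor}

\noindent Let us compare the methods. The K-energy is the sum of an entropy and an energy
term. In \cite{JSS,SD,Song} the energy term is bounded below by solving Donaldson's
J-equation $\tr_{\omega_0}\chi=\mathrm{const}$, where $\chi$ is a given K\"ahler form with
class near $K$ and the unknown $\omega_0$ lies in $K+\epsilon[\omega]$. Write $\nu$ for the
numerical dimension of $K$. In the semi-ample case $K$ contains a semipositive form of rank
at most $\nu$, and \cite{JSS} uses it to check the pointwise solvability condition of
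Song-Weinkove \cite{SW}, in the form given by Li-Shi-Yao \cite{LSY}. Nefness does not
directly supply such a form. The argument of \cite{SD} uses instead Weinkove's inequality
between classes \cite{Weinkove}, which is suited to large $\nu$.\footnote{For $\nu\geq1$
and $L=K+\epsilon[\omega]$, the relevant quantity
$nK\cdot L^{n-1}/L^n-(n-1)\inf\{\lambda:\lambda L-K\text{ is K\"ahler}\}$ tends to
$\nu-n+1$ as $\epsilon\to0$. The arXiv version of \cite{SD} takes this limit to be $1$,
which is its value when $K$ is big, so that argument needs a supplement when
$1\leq\nu\leq n-2$.} Song \cite{Song} treats all $\nu$ by means of the Nakai-Moishezon
criterion for the J-equation, in his refinement of G.~Chen's theorem \cite{GaoChen}. That
criterion is proved by induction over subvarieties, using resolution of singularities, mass
concentration and gluing. For the algebraic counterpart of Theorem \ref{main} see Hattori
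\cite{Hattori}. The numerical abundance theorem announced in \cite{OpenAI} would give
another route, through \cite{JSS}.

We use neither abundance nor any solvability result for the J-equation. The point is that an
approximate solution in $L^1$ is enough. In the notation recalled in Section \ref{proof},
where $\rE^\chi$ is the functional whose critical points solve the J-equation, set
\[
\rR(\varphi):=\sup_{u\in\cH}\int_X\big(\sup_X u-u\big)\,d\mu_\varphi .
\]
This quantity dominates Aubin's $\mathrm I$-functional. It is in turn controlled by the
entropy, through Tian's $\alpha$-invariant.

\begin{thm}\label{key}
Let $\chi\leq\omega_0$ be K\"ahler forms on $X$, and let $0<\delta\leq1$. If
\[
\int_X\big|\tr_{\omega_0}\chi-\underline\chi\big|\,d\mu_0\leq\delta^{n+1},
\]
then $\rE^\chi(\varphi)\geq-(n+2)\,\delta\,\rR(\varphi)$ for all $\varphi\in\cH$.
\end{thm}

\noindent To deduce Theorem \ref{main} we take \emph{any} K\"ahler form $\chi$ in
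$K+\epsilon^2[\omega]$ and put $\omega_0=\chi+(\epsilon-\epsilon^2)\omega$. Expanding
$\omega_0^n$ shows that $\tr_{\omega_0}\chi=\nu+O(\epsilon)$ in $L^1$. The loss in Theorem
\ref{key} then tends to zero with $\epsilon$, while the gain from the entropy does not.

I have not found Theorem \ref{key}, or this use of it, in the literature, but its
ingredients are familiar. Lemma \ref{geodesic} combines Chen's convexity of $\rE^\chi$
along geodesics \cite{ChenLower} with Berndtsson's observation \cite{Berndtsson} that the
distribution of the velocity is constant along a geodesic. Lemma \ref{tail} is a simple
instance of the auxiliary Monge-Amp\`ere method of Chen-Cheng \cite{CCI} and Guo-Phong-Tong
\cite{GPT}, and is close in spirit to the entropy-energy inequalities of Di Nezza-Guedj-Lu
\cite{DGL} and Guo-Phong \cite{GP}. The uniform $\alpha$-invariant and the binomial
expansion both appear in \cite{JSS}, where the expansion is used pointwise. The uniqueness
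step is a variant of the argument on vector fields in \cite{SD}.

\begin{rem}
Only the nefness of $K$ enters the coercivity estimate. Thus if $\eta$ is a closed real
$(1,1)$-form with $K+[\eta]$ nef, the same proof gives coercivity of the twisted K-energy
$\rM+\rE^\eta$ in $K+[\eta]+\epsilon[\omega]$ for small $\epsilon>0$.
\end{rem}

\section{Proof}\label{proof}

\noindent We first fix notation. Let $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.
Given a reference K\"ahler form $\omega_0$, with volume $V=\int_X\omega_0^n$ and Ricci form
$\rho\in c_1(X)$, put
\[
\cH=\{\varphi\in C^\infty(X,\mathbb R):\omega_\varphi:=\omega_0+dd^c\varphi>0\},
\qquad \mu_\varphi=V^{-1}\omega_\varphi^n .
\]
For a smooth closed real $(1,1)$-form $\theta$, let
$\underline\theta=\int_X\tr_{\omega_0}\theta\,d\mu_0$. The functional $\rE^\theta$ on $\cH$
is determined by $\rE^\theta(0)=0$ and
\[
\frac{d}{dt}\rE^\theta(\varphi_t)
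=\int_X\dot\varphi_t\,(\tr_{\omega_{\varphi_t}}\theta-\underline\theta)\,d\mu_{\varphi_t}.
\]
It is linear in $\theta$. The Chen-Tian formula \cite{ChenLower} for the K-energy reads
\[
\rM=\rH+\rE^{-\rho},\qquad
\rH(\varphi)=\int_X\log\frac{\mu_\varphi}{\mu_0}\,d\mu_\varphi .
\]
These functionals, as well as $\rR$ and
$\mathrm I(\varphi)=\int_X\varphi\,(d\mu_0-d\mu_\varphi)$, are unchanged when a constant is
added to $\varphi$. Integration by parts along the path $t\varphi$ gives
\[
\rE^{dd^cv}(\varphi)=\int_Xv\,(d\mu_\varphi-d\mu_0),\qquad
\rE^{\omega_0}(\varphi)=\int_0^1\!\!\int_X\varphi\,d\mu_{t\varphi}\,dt-\int_X\varphi\,d\mu_\varphi .
\]
Normalizing $\sup\varphi=0$ and taking $u=\varphi$ in the definition of $\rR$, we get
\begin{equation}\label{basic}
|\rE^{dd^cv}|\leq\osc v,\qquad \rE^{\omega_0}\leq\rR,\qquad \mathrm I\leq\rR .
\end{equation}

We quote the following standard results. None of them involves the nefness of $K$.
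\begin{itemize}
\item[(A)] (Yau \cite{Yau}.) Every smooth positive volume form of mass one equals $\mu_u$
for some $u\in\cH$.
\item[(B)] (Tian \cite{Tian}.) For each K\"ahler form $\Omega$ there are $\alpha,C>0$ such
that $\int_Xe^{\alpha(\sup w-w)}\,\Omega^n\leq C$ for all smooth $w$ with $\Omega+dd^cw>0$.
\item[(C)] (Chen \cite{ChenSpace}, see also \cite[\S3.1]{Darvas}.) For $\varphi\in\cH$ and
$\sigma>0$ there is a smooth path $(\varphi_t)_{0\leq t\leq1}$ in $\cH$ from $0$ to
$\varphi$ such that
\[
\big(\ddot\varphi_t-\tr_{\omega_{\varphi_t}}(d\dot\varphi_t\wedge d^c\dot\varphi_t)\big)\,
\mu_{\varphi_t}=\sigma\mu_0 .
\]
\item[(D)] (Chen-Cheng \cite[Theorem 4.1]{CCII}.) If $\rM$ is \emph{coercive}, meaning that
$\rM\geq c\,\mathrm I-C$ on $\cH$ for some $c,C>0$, then $[\omega_0]$ contains a cscK metric.
\item[(E)] Two cohomologous cscK metrics differ by an element of $\Aut_0(X)$
(Berman-Berndtsson \cite{BB}). For a cscK metric, each real holomorphic vector field is the
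sum of a Killing field and a holomorphic gradient field $\nabla f$ with $f$ real
(Lichnerowicz-Matsushima, see \cite[Theorem 3.6.1]{Gauduchon}).
\end{itemize}
Note that $\rR(\varphi)$ is finite by (B), and positive because $\cH$ contains non-constant
functions.

\subsection*{Proof of Theorem \ref{key}}

Write $h=\tr_{\omega_0}\chi-\underline\chi$ and $x_+=\max(x,0)$. The first lemma bounds
$\rE^\chi(\varphi)$ in terms of $h$ and the tail of $\varphi$. The second bounds the tail.

\begin{lem}\label{geodesic}
For $\varphi\in\cH$ with $\varphi\leq0$, and for $T\geq0$,
\[
\rE^\chi(\varphi)\geq-T\int_X|h|\,d\mu_0-\sup_X|h|\int_X(-\varphi-T)_+\,d\mu_\varphi .
\]
\end{lem}

\begin{proof}
Take the path given by (C). Abbreviate $\omega_t=\omega_{\varphi_t}$,
$\mu_t=\mu_{\varphi_t}$ and $\gamma_t=d\dot\varphi_t\wedge d^c\dot\varphi_t\geq0$. Set
$D_t=\ddot\varphi_t-\tr_{\omega_t}\gamma_t$, so that $D_t\mu_t=\sigma\mu_0$. In particular
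$\ddot\varphi_t>0$, whence $\dot\varphi_0\leq\varphi\leq\dot\varphi_1$.

Integration by parts and the identity
\[
n(n-1)\,\gamma_t\wedge\chi\wedge\omega_t^{n-2}
=\big(\tr_{\omega_t}\gamma_t\,\tr_{\omega_t}\chi-\langle\gamma_t,\chi\rangle_{\omega_t}\big)\,\omega_t^n
\]
give
\[
\frac{d^2}{dt^2}\rE^\chi(\varphi_t)
=\int_X\Big(D_t\,(\tr_{\omega_t}\chi-\underline\chi)+\langle\gamma_t,\chi\rangle_{\omega_t}\Big)d\mu_t
\geq-\underline\chi\,\sigma .
\]
Therefore
\begin{equation}\label{slope}
\rE^\chi(\varphi)\geq\int_X\dot\varphi_0\,h\,d\mu_0-\underline\chi\,\sigma .
\end{equation}
Next, if $G:\mathbb R\to\mathbb R$ is smooth and $-1\leq G'\leq0$, integration by parts gives
\[
\frac{d}{dt}\int_XG(\dot\varphi_t)\,d\mu_t=\int_XG'(\dot\varphi_t)\,D_t\,d\mu_t\geq-\sigma .
\]
Since $G(\dot\varphi_1)\leq G(\varphi)$, it follows that
\[
\int_XG(\dot\varphi_0)\,d\mu_0\leq\int_XG(\varphi)\,d\mu_\varphi+\sigma .
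\]
By uniform approximation this also holds for $G(x)=(-x-T)_+$. For this $G$ we have
$|\dot\varphi_0|\leq T+G(\dot\varphi_0)$, because $\dot\varphi_0\leq0$. Insert these two
bounds in \eqref{slope} and let $\sigma\to0$.
\end{proof}

\begin{lem}\label{tail}
Let $\varphi\in\cH$ with $\sup\varphi=0$, let $0<\delta\leq1$, and set
$T=2\delta^{-n}\rR(\varphi)$. Then
\[
\int_X(-\varphi-T)_+\,d\mu_\varphi\leq\delta\,\rR(\varphi).
\]
\end{lem}

\begin{proof}
Write $R=\rR(\varphi)$. By (A) there is $u\in\cH$ with $\sup u=0$ and
\[
\mu_u=f\mu_\varphi,\qquad f:=\frac{R-\varphi}{\int_X(R-\varphi)\,d\mu_\varphi}\geq\frac{-\varphi}{2R}.
\]
At a minimum point $x$ of $\varphi-\delta u$ we have
$\omega_\varphi-\delta\omega_u\geq(1-\delta)\omega_0\geq0$. Hence $f(x)\leq\delta^{-n}$, and
so $\varphi(x)\geq-T$. It follows that $\varphi-\delta u\geq\varphi(x)-\delta u(x)\geq-T$
on all of $X$. Thus $(-\varphi-T)_+\leq-\delta u$, and $\int_X(-u)\,d\mu_\varphi\leq R$ by
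the definition of $R$.
\end{proof}

\noindent To prove Theorem \ref{key}, normalize $\sup\varphi=0$. Since $0<\chi\leq\omega_0$,
both $\tr_{\omega_0}\chi$ and its mean lie in $[0,n]$, so $|h|\leq n$. The two lemmas give
\[
\rE^\chi(\varphi)\geq-2\delta^{-n}\rR(\varphi)\,\delta^{n+1}-n\delta\,\rR(\varphi)
=-(n+2)\,\delta\,\rR(\varphi).\qquad\qed
\]

\subsection*{Proof of Theorem \ref{main}}

Let $0<\epsilon\leq\frac12$. As $K$ is nef, we may choose a K\"ahler form
$\chi\in K+\epsilon^2[\omega]$. Put
\[
\beta=(\epsilon-\epsilon^2)\,\omega,\qquad \omega_0=\chi+\beta\in K+\epsilon[\omega].
\]
Constants written $C_\epsilon$ may depend on $\epsilon$ and $\chi$. All other constants,
including those implicit in $O(\cdot)$, depend only on $(X,\omega)$.

\medskip\noindent\emph{Step 1: the J-equation holds approximately.}
The numbers $a_i=K^i\cdot[\omega]^{n-i}$ are non-negative, and $a_0>0$. Let $\nu$ be the
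largest $i$ with $a_i>0$. Then $V=(K+\epsilon[\omega])^n\geq a_\nu\epsilon^{n-\nu}$. In terms
of the positive volume forms $\Omega_j=\binom nj\chi^j\wedge\beta^{n-j}$ we have
\[
\omega_0^n=\sum_{j=0}^n\Omega_j,\qquad
(\tr_{\omega_0}\chi)\,\omega_0^n=n\chi\wedge\omega_0^{n-1}=\sum_{j=0}^nj\,\Omega_j .
\]
Their masses are cohomological:
\[
\int_X\Omega_j=\binom nj(\epsilon-\epsilon^2)^{n-j}
\sum_{i\leq\min(j,\nu)}\binom ji\epsilon^{2(j-i)}a_i
=O\big(\epsilon^{n-\nu+|j-\nu|}\big).
\]
Consequently
\[
\int_X|\tr_{\omega_0}\chi-\nu|\,d\mu_0\leq\frac1V\sum_{j\neq\nu}|j-\nu|\int_X\Omega_j=O(\epsilon).
\]
In particular $\underline\chi=\nu+O(\epsilon)$, and so
$\int_X|\tr_{\omega_0}\chi-\underline\chi|\,d\mu_0\leq C_1\epsilon$ for some $C_1>0$. Once
$C_1\epsilon\leq1$, Theorem \ref{key} applies with $\delta=(C_1\epsilon)^{1/(n+1)}$.

\medskip\noindent\emph{Step 2: the energy term.}
The form $\chi-\epsilon\omega_0$ lies in $(1-\epsilon)K$. Hence
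$-(1-\epsilon)\rho=\chi-\epsilon\omega_0+dd^cv$ for some smooth $v$. By Theorem \ref{key}
and \eqref{basic},
\begin{equation}\label{energy}
\rE^{-\rho}=\frac{\rE^\chi-\epsilon\,\rE^{\omega_0}+\rE^{dd^cv}}{1-\epsilon}
\geq-2\big((n+2)\delta+\epsilon\big)\rR-C_\epsilon .
\end{equation}

\medskip\noindent\emph{Step 3: the entropy term.}
Fix, independently of $\epsilon$, a smooth form $\theta\in K$ and a K\"ahler form
$\Omega\geq\theta+\omega$. Let $\alpha$ be the constant that (B) assigns to $\Omega$. Write
$\omega_0=\theta+\epsilon\omega+dd^c\psi$. For $u\in\cH$ we have
$\Omega+dd^c(\psi+u)\geq\omega_u>0$. Since $\psi$ and $\mu_0/\Omega^n$ are bounded, (B) gives
$\log\int_Xe^{\alpha(\sup u-u)}d\mu_0\leq C_\epsilon$. By Jensen's inequality for the
measure $\mu_\varphi$,
\[
\alpha\int_X(\sup u-u)\,d\mu_\varphi-\rH(\varphi)
\leq\log\int_Xe^{\alpha(\sup u-u)}d\mu_0\leq C_\epsilon .
\]
Taking the supremum over $u$ yields $\rH\geq\alpha\rR-C_\epsilon$.

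Now choose $\epsilon_0\leq\min(\frac12,C_1^{-1})$ so that
$2((n+2)\delta+\epsilon)\leq\alpha/2$ whenever $\epsilon<\epsilon_0$. For such $\epsilon$,
adding the entropy bound to \eqref{energy} gives
\begin{equation}\label{coercive}
\rM\geq\frac\alpha2\,\rR-C_\epsilon\geq\frac\alpha2\,\mathrm I-C_\epsilon .
\end{equation}
By (D), the class $K+\epsilon[\omega]$ contains a cscK metric $\omega_w$, with $w\in\cH$.

\medskip\noindent\emph{Step 4: uniqueness.}
We claim that if the gradient $\nabla f$ of a real function with respect to $\omega_w$ is
holomorphic, then $f$ is constant. Given the claim, (E) shows that $\Aut_0(X)$ preserves
$\omega_w$, and then that $\omega_w$ is the only cscK metric in its class.

Normalize $\max f=0$, and let $g_t$ be the flow of $\nabla f$. We have
$\mathcal L_{\nabla f}\,\omega_w=a\,dd^cf$ for a universal constant $a>0$. Hence, for
$t\geq0$,
\[
g_t^*\omega_w=\omega_{w+\psi_t},\qquad \psi_t=a\int_0^tf\circ g_s\,ds .
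\]
These metrics are all cscK, so $\rM(w+\psi_t)$ is constant in $t$. By \eqref{coercive},
$\rR(w+\psi_t)$ is bounded. On the other hand, $\sup\psi_t=0$ because the flow fixes the
maximum points of $f$, and $\psi_t\leq at\,f\circ g_t$ because $f$ is non-decreasing along
the flow. Since $\mu_{w+\psi_t}=g_t^*\mu_w$, we obtain
\[
\rR(w+\psi_t)\geq\int_X(-\psi_t)\,d\mu_{w+\psi_t}-\osc w\geq at\int_X(-f)\,d\mu_w-\osc w .
\]
Letting $t\to\infty$ forces $f\equiv0$. \qed

\subsection*{Proof of Corollary \ref{aut}}

By Step 4, $\Aut_0(X)$ is a closed subgroup of the compact group of holomorphic isometries
of $\omega_w$. It is therefore a compact connected complex Lie group, that is, a complex
torus. \qed

\end{document}
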